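\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ncal}{\mathcal N}

\begin{document}

\title{\bf\Large An elementary proof of the uniform energy bounds for the Klein-Gordon-Zakharov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dong's theorem on global existence, sharp decay and uniformly bounded energy for the Klein-Gordon-Zakharov equations in $\RR^{1+3}$ with small non-compactly supported data. The standard energy identity, integrated up to cones and hyperboloids, gives the energy bounds and the decay inside the light cone. Outside the cone we use one algebraic identity and the maximum principle. Neither Georgiev's decay estimate nor $L^\infty$--$L^\infty$ estimates are needed.
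\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model problem and main result}

The Klein-Gordon-Zakharov equations of plasma physics couple an electric field $E$, with values in $\RR^3$, to a real density fluctuation $n$:
\begin{equation}\label{eq:KGZ}
-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2,\qquad
(E,\del_tE,n,\del_tn)(0)=(E_0,E_1,n_0,n_1).
\end{equation}
Here $\Box=-\del_t^2+\Delta$ on $\RR^{1+3}$. We write $r=|x|$, $\la a\ra=\sqrt{1+|a|^2}$, $\|\cdot\|=\|\cdot\|_{L^2(\RR^3)}$, and $\del=(\del_t,\nabla)$. The letter $\Gamma$ stands for a translation, a Lorentz boost or a rotation. Constants implicit in $\lesssim$ depend only on the integer $N$ below. The wave data are measured by
\[
\Ncal=\sum_{|I|\le N+1}\|\la x\ra^{|I|}\nabla^In_0\|+\sum_{|I|\le N}\|\la x\ra^{|I|+1}\nabla^In_1\|.
\]

\begin{theorem}\label{thm:main}
Let $N\ge5$. There is $\eps_0>0$ such that, whenever
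\begin{equation}\label{eq:small}
\sum_{|I|\le N+2}\|\la x\ra^{N+1}\nabla^IE_0\|+\sum_{|I|\le N+1}\|\la x\ra^{N+1}\nabla^IE_1\|+\Ncal\le\eps\le\eps_0,
\end{equation}
the problem \eqref{eq:KGZ} has a global classical solution, and for all $t\ge0$
\begin{gather}
|E(t,x)|\lesssim\eps\la t\ra^{-3/2},\qquad |n(t,x)|\lesssim\eps\la t+r\ra^{-1}\la t-r\ra^{-1/2},\label{eq:decay}\\
\|\del\Gamma^IE(t)\|+\|\Gamma^IE(t)\|+\|\Gamma^In(t)\|\lesssim\eps,\qquad |I|\le N+1.\label{eq:energy}
\end{gather}
\end{theorem}

These are the conclusions of Dong \cite[Theorem 1.1]{Dong}, where $N\ge15$. The smallness condition stated there is
\begin{equation}\label{eq:small-D}
\sum_{|I|\le N+2}\|\la x\ra^{|I|+1}\nabla^IE_0\|+\sum_{|I|\le N+1}\|\la x\ra^{|I|+2}\nabla^IE_1\|+\Ncal\le\eps,
\end{equation}
once the derivatives on $n_0,n_1$, missing by an evident misprint, are restored. Taken alone, \eqref{eq:small-D} does not make the initial energy finite. For instance, it holds for $E_0=(c\la x\ra^{-3},0,0)$ with $c>0$ small and all other data zero. But for the boost $L_1=x_1\del_t+t\del_1$ we then have
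\[
L_1^2E(0)=x_1^2(\Delta-1)E_0+x_1\del_1E_0\notin L^2.
\]
The need for the weights in \eqref{eq:small} was pointed out by Cheng and Xu \cite[Remark 1.2]{CX}. The correction loses nothing: under \eqref{eq:small-D}, the conclusions hold for all time as soon as the energy bound for $E$ holds at $t=0$.

\begin{corollary}\label{cor:main}
Let $N\ge7$ and $M\ge1$. Assume \eqref{eq:small-D} with $\eps$ small enough in terms of $N$ and $M$. Assume also that $\|\del\Gamma^IE(0)\|+\|\Gamma^IE(0)\|\le M$ for $|I|\le N+1$, where time derivatives are computed from \eqref{eq:KGZ}. Then \eqref{eq:KGZ} has a global classical solution satisfying \eqref{eq:decay} and \eqref{eq:energy} with $M$ in place of $\eps$.
\end{corollary}

\subsection{Brief history and motivation}

Small global solutions of \eqref{eq:KGZ} were constructed by Ozawa, Tsutaya and Tsutsumi \cite{OTT}, and again by Tsutaya \cite{Tsutaya} and Katayama \cite{Katayama}. The obstacle to \eqref{eq:energy} is that $\|n(t)\|_{L^\infty}$ decays only like $t^{-1}$. Dong \cite{Dong} overcame it by using Alinhac's ghost weight \cite{Alinhac} to bound a spacetime integral of the Klein-Gordon field itself. This places $\Gamma^I(nE)$ in $L^1_tL^2_x$.

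Most of the work in \cite{Dong} then goes into pointwise decay. For $E$ it uses Georgiev's estimate \cite{Georgiev}, in two rounds. For $n$ it uses the inhomogeneous conformal energy estimate, a spacetime Sobolev inequality, and the $L^\infty$--$L^\infty$ estimate of Kubota and Yokoyama \cite{KY}.

The simplest later proof we know is that of Cheng and Xu \cite{CX}, valid for $N\ge7$. They replace the $L^\infty$--$L^\infty$ estimate by a weighted bound on second derivatives, and they use a bootstrap. They still need Georgiev's estimate, together with a further estimate for $E$ near the cone to verify its hypothesis.

Our observation is that the $L^1_tL^2_x$ bound, which is needed for the energy anyway, already gives the sharp decay of $E$.
\begin{itemize}
\item A source in $L^1_tL^2_x$ controls the energy flux through \emph{every} spacelike or null graph. Cones give Dong's spacetime integral. Hyperboloids give the sharp decay of both fields in $r\le t$.
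\item In $r\ge t$, the boosts turn the Klein-Gordon equation into a degenerate elliptic equation on each time slice, and the maximum principle applies. The identity behind this also gives the decay of the wave field there.
\end{itemize}
The theorem then reduces to two bilinear estimates. Apart from the Sobolev and Hardy inequalities, the only estimate we quote is the Klainerman-Sobolev inequality, and we apply it only to a free wave.

Several ingredients are borrowed. The product estimate \eqref{eq:L1L2} and the use of a global-in-time contraction come from \cite{Dong}. Decay from energy on hyperboloids is due to Klainerman \cite{K-KG}; see also \cite{Hormander,LM,Wong}. The identity \eqref{eq:id} appears in \cite{CX} and is of the type introduced by Klainerman and Sideris \cite{KS}. The better behaviour of Klein-Gordon fields outside the cone is known from \cite{K93}, and Ifrim and Stingo \cite{IS} also extract it from the equation. We have not seen the maximum principle used for this purpose.

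\subsection{Reformulation of the equations}

As in \cite{Katayama,Dong}, we split off the free wave and write $n=n^0+\Delta w$ with $-\Box w=|E|^2$. Precisely, let $v$ and $w$ be the solutions with zero data of
\begin{equation}\label{eq:vw}
-\Box v+v=-\phi\Psi,\qquad -\Box w=\Psi\cdot\Psi',
\end{equation}
and put $K(\phi,\Psi)=v$ and $W(\Psi,\Psi')=\Delta w$. Let $E^0$ and $n^0$ be the free Klein-Gordon field and the free wave with the data in \eqref{eq:KGZ}. Then \eqref{eq:KGZ} reads
\begin{equation}\label{eq:fixed}
E=E^0+K(n,E),\qquad n=n^0+W(E,E).
\end{equation}

\subsection*{Outline}

Section \ref{sec:pre} contains the linear estimates, and Section \ref{sec:contr} proves Theorem \ref{thm:main}. Section \ref{sec:comp} serves only to compare \eqref{eq:small} with \eqref{eq:small-D}, and proves Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations}

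The fields $\Gamma$ are $\del_t$, $\del_a$, $L_a=x_a\del_t+t\del_a$ and $\Omega_{ab}=x_a\del_b-x_b\del_a$, with $a,b\in\{1,2,3\}$. We write $\Gamma^I$ for a product of $|I|$ of them, and $\del^\gamma$ for a spacetime derivative. Set
\[
|u|_k=\sum_{|I|\le k}|\Gamma^Iu|,\qquad \|u(t)\|_k=\big\||u|_k(t,\cdot)\big\|.
\]
Each $\Gamma$ commutes with $\Box$ and does not raise the degree of a polynomial. Each $[\Gamma,\del]$ is a constant combination of translations, so $|\del u|_k$ is comparable to $\sum_{|I|\le k}|\del\Gamma^Iu|$.

Let $\Dcal$ be the class of smooth functions on $[0,\infty)\times\RR^3$ that vanish for $r\ge t+C$, for some $C$ depending on the function. Linear wave and Klein-Gordon equations with $C_c^\infty$ data and a source in $\Dcal$ have their solutions in $\Dcal$. We prove all estimates in $\Dcal$, with constants independent of $C$, and reach general data by density.

Throughout this section $u\in\Dcal$ is real, $m\in\{0,1\}$, and
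\[
-\Box u+m^2u=f,\qquad D_{m,k}(u)=\|\del u(0)\|_k+m\|u(0)\|_k+\int_0^\infty\|f(t)\|_k\,dt.
\]
Thus $D_{m,k}(\Gamma^Iu)\lesssim D_{m,k+|I|}(u)$. Vector fields such as $E$ are treated componentwise.

\subsection{Energy estimates on graphs}

\begin{lemma}\label{lem:flux}
If $\tau:\RR^3\to[0,\infty)$ is $1$-Lipschitz, then
\begin{equation}\label{eq:flux}
\int_{\RR^3}\Big((1-|\nabla\tau|)|\del u|^2+m^2u^2\Big)(\tau(y),y)\,dy\lesssim D_{m,0}(u)^2.
\end{equation}
Consequently, for every $k\ge0$,
\begin{equation}\label{eq:EE}
\sup_t\big(\|\del u\|_k+m\|u\|_k\big)+m\big\|\la t-r\ra^{-3/4}|u|_k\big\|_{L^2_tL^2_x}\lesssim D_{m,k}(u).
\end{equation}
\end{lemma}

\begin{proof}
With $e=|\del u|^2+m^2u^2$ we have $\del_te-2\nabla\cdot(\del_tu\nabla u)=2f\del_tu$. For bounded $\tau$, integration over $0\le t\le\tau(y)$ gives
\[
\int\big(e+2\del_tu\,\nabla\tau\cdot\nabla u\big)(\tau(y),y)\,dy\le\int e(0,y)\,dy+2D_{m,0}(u)\sup_{t\le\sup\tau}\|\del_tu(t)\|.
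\]
Constant $\tau$ yields the usual bound $\sup_t\|\del_tu\|\lesssim D_{m,0}(u)$. Since $2|\del_tu||\nabla u|\le|\del u|^2$, we obtain \eqref{eq:flux} for bounded $\tau$. In general, apply this to $\min(\tau,T)$ and let $T\to\infty$.

It suffices to prove \eqref{eq:EE} for $k=0$. The first term is \eqref{eq:flux} with constant $\tau$. For the second, take $\tau(y)=\max(|y|+q,0)$:
\[
m^2\iint\frac{u^2}{\la t-r\ra^{3/2}}\,dx\,dt=\int_\RR\frac{dq}{\la q\ra^{3/2}}\int_{|y|+q\ge0}m^2u(|y|+q,y)^2\,dy\lesssim D_{m,0}(u)^2.\qedhere
\]
\end{proof}

\subsection{Sobolev-type inequalities}

The embedding $H^2\subset L^\infty$, on $\RR^3$ for $r\le1$ and on the cylinder $[r,r+1]\times\mathbb S^2$ for $r\ge1$, gives
\begin{equation}\label{eq:sob}
\la r\ra|u(t,x)|\lesssim\|u(t)\|_2.
\end{equation}
We also recall the Klainerman-Sobolev inequality \cite{K-wave}, in which $Z$ ranges over the fields $\Gamma$ and the scaling field $t\del_t+x\cdot\nabla$:
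\begin{equation}\label{eq:KS}
\la t+r\ra\la t-r\ra^{1/2}|u(t,x)|\lesssim\sum_{|I|\le3}\|Z^Iu(t)\|.
\end{equation}

The next lemma gives the interior decay of both fields at once.

\begin{lemma}\label{lem:int}
For $r\le t$ we have $\ t(t-r)^{1/2}|\del u|+m\,t^{3/2}|u|\lesssim D_{m,2}(u)$.
\end{lemma}

\begin{proof}
By continuity we may assume $r<t$. Let $\tau(y)=(t^2-r^2+|y|^2)^{1/2}$, so that $\tau(x)=t$. On the ball $B=\{|y-x|\le t/2\}$ we have $t/2\le\tau\le3t/2$, and hence
\[
1-|\nabla\tau|\ge\frac{1-|\nabla\tau|^2}{2}=\frac{t^2-r^2}{2\tau^2}\gtrsim\frac{t-r}{t}.
\]
For any function $h$, $\del_{y_a}\big(h(\tau(y),y)\big)=\tau^{-1}(L_ah)(\tau(y),y)$. The embedding $H^2\subset L^\infty$, rescaled to $B$, therefore gives
\[
t^3|h(t,x)|^2\lesssim\int_B|h|_2^2(\tau(y),y)\,dy.
\]
Take $h=\del u$ and $h=mu$, and apply \eqref{eq:flux} to $\Gamma^Iu$ with $|I|\le2$.
\end{proof}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity} estimates outside the light cone}

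Expanding $\sum_a(t\del_a-x_a\del_t)L_a=t^2\Delta-r^2\del_t^2+3t\del_t-x\cdot\nabla$, we find
\begin{equation}\label{eq:id}
(t^2-r^2)\Delta u+r^2\Box u=Ru,\qquad Ru:=\sum_a(t\del_a-x_a\del_t)L_au-3t\del_tu+x\cdot\nabla u.
\end{equation}
The displayed coefficients of $R$ are linear, so $|Ru|_k\lesssim\la t+r\ra|\del u|_{k+1}$.

\begin{lemma}[Wave equation]\label{lem:wave}
If $m=0$ and $r\ge t+1$, then $(r-t)|\Delta u|_k\lesssim r|f|_k+|\del u|_{k+1}$.
\end{lemma}

\begin{proof}
Apply $\Gamma^I$, $|I|\le k$, to \eqref{eq:id}. Each $\Gamma(t^2-r^2)$ has degree at most one. So the terms in which a field falls on $t^2-r^2$ are $O(r|\Delta u|_k)=O(r|\del u|_{k+1})$. This gives $(r^2-t^2)|\Delta u|_k\lesssim r^2|f|_k+r|\del u|_{k+1}$, and we divide by $r+t$.
\end{proof}

\begin{lemma}[Klein-Gordon equation]\label{lem:KG}
If $m=1$, then for all $t\ge0$
\[
\|u(t)\|_{L^\infty}\lesssim\la t\ra^{-3/2}D_{1,3}(u)+\|f(t)\|_{L^\infty}.
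\]
\end{lemma}

\begin{proof}
For $t\le1$ use \eqref{eq:sob} and \eqref{eq:EE}, and for $r\le t$ use Lemma \ref{lem:int}. Now fix $t\ge1$ and consider the region $r\ge t$. Since $\Box u=u-f$, the identity \eqref{eq:id} becomes
\[
u-\Big(1-\frac{t^2}{r^2}\Big)\Delta u=f+\frac{Ru}{r^2}.
\]
Let $x_*$ maximize $|u(t,\cdot)|$ over $r\ge t$. After a change of sign, $u(t,x_*)\ge0$. If $|x_*|>t$, then $\Delta u(t,x_*)\le0$. If $|x_*|=t$, then the coefficient of $\Delta u$ vanishes. In both cases $u\le f+r^{-2}Ru$ at $x_*$. Finally, by \eqref{eq:sob} and \eqref{eq:EE},
\[
r^{-2}|Ru|\lesssim r^{-1}|\del u|_1\lesssim t^{-2}D_{1,3}(u).\qedhere
\]
\end{proof}

\section{Contraction mapping argument}\label{sec:contr}

\subsection{The solution space}

To keep track of the initial slice we use
\[
[u]_j=\sum_{|\gamma|\le j}\|\la x\ra^{N+1}\del^\gamma u(0)\|.
\]
Clearly $\|u(0)\|_{N+1}\lesssim[u]_{N+1}$. If $-\Box u+m^2u=f$, then replacing $\del_t^2u$ repeatedly by $\Delta u-m^2u+f$ gives
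\begin{equation}\label{eq:jets}
[u]_{j+2}\lesssim\|\la x\ra^{N+1}u(0)\|_{H^{j+2}}+\|\la x\ra^{N+1}\del_tu(0)\|_{H^{j+1}}+[f]_j.
\end{equation}

\begin{definition}
For $\RR^3$-valued $\Psi$ and real $\phi$, set
\begin{align*}
\|\Psi\|_X&=[\Psi]_{N+2}+\sup_t\big(\|\del\Psi\|_{N+1}+\|\Psi\|_{N+1}\big)\\
&\qquad+\big\|\la t-r\ra^{-3/4}|\Psi|_{N+1}\big\|_{L^2_tL^2_x}+\sup_{t,x}\,\la t\ra^{3/2}|\Psi|_{N-2},\\
\|\phi\|_Y&=\sup_t\|\phi\|_{N+1}+\sup_{t,x}\,\la t+r\ra\la t-r\ra^{1/2}|\phi|_{N-2}.
\end{align*}
The Banach spaces $X$ and $Y$ are the closures, in these norms, of the elements of $\Dcal$ with finite norm.
\end{definition}

Suppose that $v\in\Dcal$ solves $-\Box v+v=f$. Then \eqref{eq:EE}, together with Lemma \ref{lem:KG} applied to $\Gamma^Iv$ for $|I|\le N-2$, gives
\begin{equation}\label{eq:X}
\|v\|_X\lesssim[v]_{N+2}+\int_0^\infty\|f\|_{N+1}\,dt+\sup_{t,x}\,\la t\ra^{3/2}|f|_{N-2}.
\end{equation}

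\begin{lemma}[Free solutions]\label{lem:free}
If the left side of \eqref{eq:small} is at most $\eps$, then $(E^0,n^0)\in X\times Y$ and $\|E^0\|_X+\|n^0\|_Y\lesssim\eps$.
\end{lemma}

\begin{proof}
By linearity and density we may take $C_c^\infty$ data. The bound for $E^0$ follows from \eqref{eq:jets} and \eqref{eq:X}.

For $n^0$, by \eqref{eq:KS} it suffices to prove $\|Z^In^0(t)\|\lesssim\eps$ for $|I|\le N+1$. Since $Z^In^0$ is a free wave, the Fourier transform gives
\[
\|Z^In^0(t)\|\le\|Z^In^0(0)\|+\|\del_tZ^In^0(0)\|_{\dot H^{-1}}.
\]
From $\del_t^2n^0=\Delta n^0$ we get $\|\la x\ra^{|\gamma|}\del^\gamma n^0(0)\|\lesssim\Ncal$ for $|\gamma|\le N+1$. This bounds the first term.

The function $\del_tZ^In^0(0)$ is a sum of terms $p(x)\del^\gamma n^0(0)$, where $p$ is a polynomial and $\deg p<|\gamma|\le N+2$. If $|\gamma|\le N+1$, use the dual Hardy inequality $\|h\|_{\dot H^{-1}}\le2\|rh\|$. If $|\gamma|=N+2$, the equation lets us assume $\del^\gamma=\del_a\del^\beta$, and
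\[
p\,\del^\gamma n^0=\del_a(p\,\del^\beta n^0)-(\del_ap)\del^\beta n^0.
\]
Here $\|p\,\del^\beta n^0(0)\|\lesssim\Ncal$, and the last term is of the type already treated.
\end{proof}

\subsection{The contraction mapping}

\begin{proposition}\label{prop:bil}
The operators $K$ and $W$ extend to bounded bilinear maps $Y\times X\to X$ and $X\times X\to Y$:
\[
\|K(\phi,\Psi)\|_X\lesssim\|\phi\|_Y\|\Psi\|_X,\qquad\|W(\Psi,\Psi')\|_Y\lesssim\|\Psi\|_X\|\Psi'\|_X.
\]
\end{proposition}

\begin{proof}
We may assume that $\phi,\Psi,\Psi'$ lie in $\Dcal$ and have norm one. Let $v,w$ be as in \eqref{eq:vw}. When at most $N+2$ fields act on a product of two factors, one factor receives at most $N-2$ of them, because $N\ge5$.

\textbf{Step 1. The Klein-Gordon component.} We bound the three terms in \eqref{eq:X}, with $f=-\phi\Psi$. By \eqref{eq:jets} and $H^2\subset L^\infty$,
\[
[v]_{N+2}\lesssim[\phi\Psi]_N\lesssim\|\phi(0)\|_N\,[\Psi]_{N+2}\lesssim1.
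\]
Next, $|\phi\Psi|_{N-2}\lesssim\la t\ra^{-3/2}$ by the definition of the norms. Finally,
\[
|\phi\Psi|_{N+1}\lesssim|\phi|_{N+1}|\Psi|_{N-2}+|\phi|_{N-2}|\Psi|_{N+1},\qquad |\phi|_{N-2}\le\la t\ra^{-3/4}\la t-r\ra^{-3/4}.
\]
The Cauchy-Schwarz inequality in $t$ then gives
\begin{equation}\label{eq:L1L2}
\int_0^\infty\|\phi\Psi\|_{N+1}\,dt\lesssim\int_0^\infty\la t\ra^{-3/2}dt+\big\|\la t\ra^{-3/4}\big\|_{L^2_t}\big\|\la t-r\ra^{-3/4}|\Psi|_{N+1}\big\|_{L^2_tL^2_x}\lesssim1.
\end{equation}
Hence $\|v\|_X\lesssim1$.

\textbf{Step 2. Energy of the wave component.} Let $g=\Psi\cdot\Psi'$. Estimating the less differentiated factor in $L^\infty$, we get
\[
[g]_{N+1}\lesssim1,\qquad\|g\|_{N+1}+\|\del g\|_{N+1}\lesssim\la t\ra^{-3/2}.
\]
By \eqref{eq:jets}, $[w]_{N+3}\lesssim1$. Therefore $D_{0,N+1}(w)+D_{0,N+1}(\del w)\lesssim1$, and \eqref{eq:EE} yields
\[
\|\del w\|_{N+1}+\|\Delta w\|_{N+1}\lesssim1.
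\]

\textbf{Step 3. Decay of the wave component.} We have $|\Delta w|_{N-2}\lesssim|\del w|_{N-1}$. By \eqref{eq:sob}, we also have $|\del w|_{N-1}\lesssim\la r\ra^{-1}$ and
\[
|g|_{N-2}\lesssim\la r\ra^{-2}\|\Psi\|_N\|\Psi'\|_N\lesssim\la r\ra^{-2}.
\]
It follows that
\[
|\Delta w|_{N-2}\lesssim
\begin{cases}
t^{-1}(t-r)^{-1/2}&\text{if }r\le t-1,\text{ by Lemma \ref{lem:int}},\\
\la r\ra^{-1}&\text{if }|t-r|\le1,\\
r^{-1}(r-t)^{-1}&\text{if }r\ge t+1,\text{ by Lemma \ref{lem:wave}}.
\end{cases}
\]
Each of these is $O(\la t+r\ra^{-1}\la t-r\ra^{-1/2})$. Hence $\|\Delta w\|_Y\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the map
\[
T(\Psi,\phi)=\big(E^0+K(\phi,\Psi),\ n^0+W(\Psi,\Psi)\big)
\]
on $X\times Y$. By Lemma \ref{lem:free} and Proposition \ref{prop:bil}, there is $C=C(N)$ such that, on the closed ball of radius $2C\eps$, the map $T$ has norm at most $C\eps+C(2C\eps)^2$ and Lipschitz constant at most $4C^2\eps$. For small $\eps$ it is thus a contraction of this ball, and \eqref{eq:fixed} has a solution $(E,n)$ there.

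Convergence in $X$ or $Y$ implies uniform convergence of all derivatives up to order $N-2\ge3$. So the equations and initial conditions defining $E^0,n^0,K,W$ pass to the limit from $\Dcal$, and $(E,n)$ is a classical solution of \eqref{eq:KGZ}. The bound $\|E\|_X+\|n\|_Y\le2C\eps$ contains \eqref{eq:decay} and \eqref{eq:energy}.
\end{proof}

\section{Comparison between the two smallness conditions}\label{sec:comp}

\begin{proof}[Proof of Corollary \ref{cor:main}]
\textbf{Step 1. The initial energy forces the weights in \eqref{eq:small}.} In this step all functions are evaluated at $t=0$. Put
\[
a_j=\sum_{|\gamma|\le N+2}\|\la x\ra^j\del^\gamma E\|.
\]
From \eqref{eq:small-D} and the equations, induction on the number of time derivatives gives $a_0\lesssim\eps$ and $\|\del^\gamma n\|\lesssim\eps$ for $|\gamma|\le N+1$. We claim that $a_j\lesssim M$ for $j\le N+1$.

Let $1\le j\le N+1$ and assume $a_{j-1}\lesssim M$. For $0<\delta\le1$ set
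\[
\omega=\la x\ra^j\la\delta x\ra^{-1},\qquad b_i=\|\omega\,\del_t^iE\|_{H^{N+2-i}},\qquad b=\sum_{i\le N+2}b_i.
\]
Then $b<\infty$. The derivatives of $\omega$ are $O(\omega/\la x\ra)=O(\la x\ra^{j-1})$, uniformly in $\delta$.

At $t=0$, the operator $L_a^j-x_a^j\del_t^j$ has order and polynomial degree less than $j$. Apply $L_a^j$ to $\del^\beta E$ with $|\beta|\le N+2-j$. The assumed energy bound and the bound on $a_{j-1}$ give $b_i\lesssim M$ for $i\ge j$.

For $i<j$ we use $(1-\Delta)\del_t^iE=-\del_t^{i+2}E-\del_t^i(nE)$. We commute $\omega$ with $\Delta$, and estimate the product with $n$ in $L^2$ and $\omega E$ in $L^\infty$. This gives
\[
b_i\lesssim\|(1-\Delta)(\omega\,\del_t^iE)\|_{H^{N-i}}\lesssim b_{i+2}+a_{j-1}+\eps b.
\]
Downward induction on $i$ yields $b\lesssim M+\eps b$, so $b\lesssim M$. Letting $\delta\to0$ proves the claim.

Put $\lambda=\eps^{1/(N+1)}$. H\"older's inequality between $a_0$ and $a_{N+1}$ gives $a_N\lesssim\lambda M$. Thus the left side of \eqref{eq:small} is $O(M)$ at index $N$, and $O(\lambda M)$ at index $N-1$.

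\textbf{Step 2. Smallness at index $N-1$ suffices.} Write $\|\cdot\|_{(N)}$ for the norm of $X\times Y$ at index $N$. For $U=(\Psi,\phi)$ and $U'=(\Psi',\phi')$, put $Q(U,U')=(K(\phi,\Psi'),W(\Psi,\Psi'))$.

Since $N\ge7$, the less differentiated factor in each product in the proof of Proposition \ref{prop:bil} carries at most $N-3$ fields. Its pointwise bound therefore involves only the norm of index $N-1$. That norm also controls $\|\phi(0)\|_N$ and $\|\Psi\|_N$, which appear in Steps 1 and 3 there. So the same proof gives
\[
\|Q(U,U')\|_{(N)}\lesssim\|U\|_{(N)}\|U'\|_{(N-1)}+\|U\|_{(N-1)}\|U'\|_{(N)}.
\]
Together with Proposition \ref{prop:bil} at index $N-1$, this shows that $Q$ is bounded in the norm $\|\cdot\|_{(N-1)}+\lambda\|\cdot\|_{(N)}$, uniformly in $\lambda$.

By Step 1 and Lemma \ref{lem:free}, $(E^0,n^0)$ has size $O(\lambda M)$ in this norm. When $\lambda M$ is small, the contraction argument produces a solution of size $O(\lambda M)$. In particular $\|(E,n)\|_{(N)}\lesssim M$.
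\end{proof}

\end{document}
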